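\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\gl{\lambda}
\newcommand\glc{\lambda_{\mathrm{cr}}}
\newcommand\chic{\chi_{\mathrm{cr}}}
\newcommand\hchi{\widehat\chi}
\newcommand\hk{\widehat k}
\newcommand\eh{e_{1/2}}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathcal C}
\newcommand\X{\mathfrak X}
\newcommand\ip[1]{\langle#1\rangle}
\renewcommand\phi{\varphi}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator\artanh{artanh}

\begin{document}
\title[A universal jump of the susceptibility]
{A universal jump of the susceptibility in growing random graphs}
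\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60K35, 82B20}

\begin{abstract}
We consider growing random graphs in which vertices $i$ and $j$ are joined
with probability $\gl\kappa(i,j)$, where $\kappa$ is homogeneous of degree
$-1$. Under mild bounds on $\kappa$, we prove that the susceptibility, with
the giant component left out, jumps at the threshold by a factor of exactly
$3$, whatever the kernel. The zero-field susceptibility of the quenched
Ising model on these graphs jumps by the same factor. Both results follow
from a universal equation of state. This also identifies the components
responsible for the jump, and gives sharp asymptotics for the giant
component, the spontaneous magnetization and the critical cluster size
distribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with $n$ vertices and components $\cC_1,\cC_2,\dots$,
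listed in decreasing order of size. Its \emph{susceptibility} and
\emph{modified susceptibility} are
\[
 \chi(G):=\frac1n\sum_{i\ge1}|\cC_i|^2,\qquad
 \hchi(G):=\frac1n\sum_{i\ge2}|\cC_i|^2 .
\]
For $G(n,\gl/n)$, the limit of $\hchi$ diverges like $1/|\gl-1|$ on both
sides of the threshold. Janson and Riordan \cite{JR} found the same
symmetric divergence for the inhomogeneous random graphs of \cite{BJR},
when the kernel satisfies a uniform square integrability condition.

Graphs that grow one vertex at a time behave differently. The basic example
is Dubins' model, in which $i$ and $j$ are joined with probability
$\gl/(i\vee j)$. Durrett and Kesten \cite{DK} replaced $1/(i\vee j)$ by a
general function $\kappa(i,j)$ homogeneous of degree $-1$; this class also
contains the independent-edge versions of preferential attachment. In the
examples that have been analysed, the phase transition has infinite order:
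the giant component has density $\exp(-\Theta((\gl-\glc)^{-1/2}))$, see
\cite{BJR05,Rsmall,EMO}.

In these examples the susceptibility is finite at $\glc$. For Dubins' model
its critical value is $4$ \cite{JR}. Jorritsma, Maillard and M\"orters
\cite{JMM} showed, for the preferential attachment kernels, that it stays
constant through the critical window, and Banerjee, Bhamidi, van der Hofstad
and Ray \cite{BBHR} treated subcritical uniform attachment. Less is known
above the threshold. For some special models the component sizes obey a
closed rate equation, and then one can calculate that $\hchi$ jumps at
$\glc$ \cite{CHKNS,DMS,KD}; for the CHKNS model this is proved in
\cite{JR}. Already for Dubins' model, the behaviour of $\hchi$ as
$\gl\searrow\glc$ is left open in \cite[Section 6.4]{JR}.

Our aim is to describe the transition for general homogeneous kernels. Write
$\hchi(\gl)$ for the modified susceptibility in the limit $n\to\infty$. Our
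main result is that, for every kernel satisfying the bounds \eqref{bounds}
below,
\begin{equation}\label{three}
 \lim_{\gl\searrow\glc}\hchi(\gl)=3\lim_{\gl\nearrow\glc}\hchi(\gl)<\infty ;
\end{equation}
see Theorems \ref{Tjump} and \ref{Tgraph}. Both limits depend on the kernel,
and we give a formula for them. Only their ratio is universal.

The ratio is not special to percolation: we prove \eqref{three} also for the
zero-field susceptibility of the Ising model on the same graphs. A jump by a
factor $3$ was calculated by Bauer, Coulomb and Dorogovtsev \cite{BCD} for
an annealed model, with deterministic couplings $1/(i\vee j)$, that goes
back to \cite{CCG}. They note that quenched disorder is a harder problem.

The proof rests on two relations between the order parameter $M$ in an
external field $h$ and the effective field $g$ felt by the newest vertex.
The first, $M\approx g\,\partial g/\partial h$, comes from the change in
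free energy when one vertex is added; a comparison of this kind is used in
\cite{BCD} for the annealed model. The second says that $M$ is, up to a
small error, linear in $g$ and $h$. This is trivial for Dubins' model. In
general we obtain it from a Wiener--Hopf factorization that continues
analytically through $\glc$, together with a Harnack-type estimate. The
ingredients are prepared in Section \ref{Snew} and combined in
Section \ref{Smain}.

In Section \ref{Snear} we show that the jump is carried by components whose
size is of the order of the reciprocal of the density of the giant. We also
find this density up to a factor $1+o(1)$, and show that the size of the
jump equals the amplitude of the critical cluster size tail. Examples are
given in Section \ref{Sex}.

\begin{remark}
Throughout, $n\to\infty$ before $\gl\to\glc$, so we say nothing about the
critical window. Our edges are independent, and we do not treat models in
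which attachment depends on the actual degrees.
\end{remark}

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line
to line. Near the critical point they do not depend on $\gl$ or $h$.

\subsection{The random graphs}
By a \emph{growth kernel} we mean a symmetric continuous function $\kappa$
on $(0,\infty)^2$ such that $\kappa(tx,ty)=\kappa(x,y)/t$ for $t>0$ and, for
some $\gamma\in[0,\frac12)$,
\begin{equation}\label{bounds}
 c\le\kappa(x,1)\le Cx^{-\gamma},\qquad 0<x\le1 .
\end{equation}
(If $\kappa(x,1)=x^{-1/2}$, the threshold is $0$.) Fix such a kernel. Let
$G_n=G_n(\gl\kappa)$ be the graph on $\{1,\dots,n\}$ in which each edge $ij$
is present independently with probability $\min(\gl\kappa(i,j),1)$. These
probabilities do not depend on $n$, so we may take $G_{n-1}$ to be $G_n$ with
the vertex $n$ deleted.

Since $\kappa(i,j)=\kappa(i/n,j/n)/n$, this is the model of \cite{BJR} with
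types $x_i=i/n\in(0,1]$. The kernel is positive, hence irreducible. It is
graphical, because it is dominated by the integrable, coordinatewise
non-increasing function $C(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$.

\subsection{The branching process}\label{SSbp}
Let $\X(x)$ be the family tree of the branching process with a root of type
$x\in(0,1]$, in which the children of a particle of type $y$ form a Poisson
process on $(0,1]$ of intensity $\gl\kappa(y,z)\dd z$. We write $\X$ when
$x$ is uniformly distributed.

We use the usual local approximation: if $i_n/n\to x>0$, then the ball of
any fixed radius $r$ about $i_n$ in $G_n$ converges in distribution to the
first $r$ generations of $\X(x)$. Indeed, by continuity and \eqref{bounds},
the types of the neighbours of $i_n$ converge to the required Poisson
process, and one iterates this. The types found are bounded away from $0$ in
probability, so a cycle is found with probability $o(1)$. Note also that the
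degree of the vertex $n$ has bounded second moment.

\subsection{Integral operators}
Let $Tf(x):=\int_0^1\kappa(x,y)f(y)\dd y$ and
$k(s):=\kappa(e^{s/2},e^{-s/2})$. Then $k$ is even, and
\[
 ce^{-|s|/2}\le k(s)\le Ce^{-(1/2-\gamma)|s|}.
\]
On $[0,\infty)$ we write $e_a(s):=e^{-as}$,
$\ip{f_1,f_2}:=\int_0^\infty f_1f_2$ and
\[
 Kf(s):=\int_0^\infty k(s-r)f(r)\dd r .
\]
The unitary map $f\mapsto e^{-s/2}f(e^{-s})$ takes $T$ to $K$ and the
constant $1$ to $\eh$. Let $\widehat f(z):=\int f(s)e^{-zs}\dd s$. Young's
inequality, and testing on long intervals, give $\|T\|=\|K\|=\hk(0)$. By
\cite[Theorems 3.1 and 6.1]{BJR}, the threshold both for a giant component
and for the survival of $\X$ is therefore
\[
 \glc=1/\hk(0).
\]
We also set $\sigma^2:=\glc\int s^2k(s)\dd s$.

\subsection{The external field}
We treat two models at once. In each we define a function $m(x)$ on $(0,1]$,
depending on $\gl$ and on a field $h>0$.

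For \emph{percolation}, let $m(x):=1-\E e^{-h|\X(x)|}$.

For the \emph{Ising model}, fix $\gl_0>\glc$, and build the graph and the
branching process from the kernel $\gl_0\kappa$. A spin configuration
$\varsigma$ has weight
$\exp\bigl(\beta\sum_{ij\in E}\varsigma_i\varsigma_j+h\sum_i\varsigma_i\bigr)$,
and we write $[\,\cdot\,]$ for the Gibbs average. We parametrize the
temperature by
\[
 \theta:=\tanh\beta,\qquad \gl:=\gl_0\theta .
\]
We use two standard facts about ferromagnets in non-negative fields
\cite{FV,GHS}. The correlations $[\prod_{i\in S}\varsigma_i]$ increase with
the couplings and fields (Griffiths), and $[\varsigma_i]$ is concave along
non-negative directions in the fields (GHS).

Let $Y_r$ be the magnetization of the root in the first $r$ generations of
$\X(x)$. Let $Y(x)$ be its increasing limit, and put $m(x):=\E Y(x)$. If
$Y^{(i)}$ are the corresponding limits for the children of the root, then
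\begin{equation}\label{rec}
 Y(x)=\tanh\Bigl(h+\sum_i\artanh(\theta Y^{(i)})\Bigr).
\end{equation}
The magnetizations $Y_r^+$ obtained by fixing generation $r$ to be $+1$
decrease to the same limit. We recall the argument from \cite{DM,DGH}. Let
$f(t)$ be the root magnetization in the first $r-1$ generations, when each
vertex in generation $r-1$ has an extra field $t$ for each of its children.
With $\xi:=\artanh(\theta\tanh h)$, concavity of $f$ gives
\[
 Y_r^+-Y_{r-1}=f(\beta)-f(0)\le\frac\beta\xi\bigl(f(\xi)-f(0)\bigr)
 =\frac\beta\xi(Y_r-Y_{r-1})\to0 .
\]

In both models we define
\begin{gather*}
 \phi:=h+\gl Tm,\qquad M(h):=\int_0^1m(x)\dd x,\qquad g(h):=\phi(1),\\
 \rho(\gl):=\lim_{h\searrow0}M(h),\qquad
 \hchi(\gl):=\lim_{h\searrow0}M'(h),
\end{gather*}
where a prime on these functions denotes $\partial/\partial h$. For
percolation, $\rho(\gl)=\P(|\X|=\infty)$ is the limit of $|\cC_1(G_n)|/n$
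\cite{BJR}, and $\hchi(\gl)=\E(|\X|;|\X|<\infty)$. For the Ising model,
these are the spontaneous magnetization and the zero-field susceptibility.

\begin{lemma}\label{Lbasic}
The following hold in both models.
\begin{enumerate}
\item[(i)] $1-e^{-\phi}\le m\le\min(\phi,1)$. For percolation,
$m=1-e^{-\phi}$.
\item[(ii)] $m(x)$ and $\phi(x)$ are non-increasing in $x$.
\item[(iii)] $m(x)$, $M$ and $g$ are non-decreasing, concave and $C^1$ in
$h$. They are non-decreasing and continuous in $\gl$.
\item[(iv)] $\rho(\gl)>0$ if and only if $\gl>\glc$. Moreover, $g(0+)=0$ for
$\gl\le\glc$, and $g,M\to0$ as $(\gl,h)\to(\glc,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For percolation, condition on the first generation. For the Ising
model, we have for $a,b\ge0$
\[
 1-(1-\tanh a)(1-\tanh b)\le\tanh(a+b)\le\tanh a+\tanh b,
\]
and $1-\tanh h\le e^{-h}$. Hence \eqref{rec} gives
\begin{equation}\label{sandwich}
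 1-e^{-h}\prod_i(1-\theta Y^{(i)})\le Y(x)\le h+\theta\sum_iY^{(i)} .
\end{equation}
Now take expectations.

(ii): Let $t<1$. By homogeneity, multiplying all types in $\X(x)$ by $t$
gives the process $\X(tx)$ restricted to types in $(0,t]$. Hence
$m(x)\le m(tx)$. The claim for $\phi$ follows from
\begin{equation}\label{phiscale}
 \phi(x)=h+\gl\int_0^{1/x}\kappa(1,t)m(xt)\dd t .
\end{equation}

(iii): For percolation this is clear, since each $\P(|\X(x)|=j)$, $j<\infty$,
is continuous in $\gl$. For the Ising model, $Y(x)$ is monotone and concave
by Griffiths and GHS. It is continuous in $\beta$, being both an increasing
and a decreasing limit of continuous functions. In terms of
$\zeta=(1-Y)/(1+Y)$ and $b=e^{-2\beta}$, the recursion \eqref{rec} reads
$\zeta=e^{-2h}\prod_i(b+\zeta_i)/(1+b\zeta_i)$. So on finite trees
$|\zeta|\le e^{-2\Re h}$ when $\Re h>0$, and $Y(x)$ is analytic in $h$ by
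Vitali's theorem. By concavity the derivatives are at most $1/h$, so we may
differentiate under expectations and integrals.

(iv): The percolation function $m$ is the limit of the iterates of the
monotone map $f\mapsto1-e^{-h-\gl Tf}$ started at $0$. By (i) it is at most
the Ising function $m$. So $\rho(\gl)>0$ for $\gl>\glc$ in both models.

If $\gl\le\glc$, then $F_0(s):=e^{-s/2}\lim_{h\to0}m(e^{-s})$ is in $L^2$
and $0\le F_0\le\gl KF_0$. Thus $\|F_0\|_2^2\le\gl\ip{F_0,KF_0}$. Since
$\gl\hk(\ii y)<1$ for real $y\ne0$, Plancherel's theorem gives $F_0=0$. Hence
$M(0+)=g(0+)=0$. The last claim now follows from (iii).
\end{proof}

We shall mostly work with
\[
 F(s):=e^{-s/2}m(e^{-s}),\qquad H(s):=e^{-s/2}\phi(e^{-s}),\qquad N:=H-F .
\]
Thus $0\le F\le\eh$, $N\ge0$, $H=h\eh+\gl KF$ is continuous, and
\begin{equation}\label{FN}
 F-\gl KF=h\eh-N,\qquad M=\ip{\eh,F},\qquad g=h+\gl\ip{k,F}.
\end{equation}

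\section{The newest vertex}\label{Snew}

We start with the effect of adding one vertex.

\begin{lemma}\label{Lgrow}
For every $\gl$ and every $h>0$ we have
\begin{align}
 M&=(1-e^{-g})\,g' &&\text{for percolation,}\label{growp}\\
 \bigl(m(1)-\E Y(1)^2\bigr)g'\le M&\le m(1)\,g'
 &&\text{for the Ising model.}\label{growi}
\end{align}
\end{lemma}

\begin{proof}
For percolation, let $\Phi_n(h):=hn+\E\sum_ie^{-h|\cC_i(G_n)|}$. For the
Ising model, let $\Phi_n(h):=\E\log Z_n$, where $Z_n$ is the partition
function of $G_n$. Then $\Phi_n'/n$ is the average over the vertices $v$ of
$1-\E e^{-h|\cC(v)|}$ or of $\E[\varsigma_v]$, respectively, where $\cC(v)$
is the component of $v$.

By Section \ref{SSbp}, $\Phi_n'/n\to M$ boundedly. (For the Ising model,
$[\varsigma_v]$ lies between its values in a large ball with free and with
plus boundary conditions.) We show below that $\Phi_n-\Phi_{n-1}$ has a
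limit $\Psi(h)$. Then $\Phi_n/n\to\Psi$ as well, and therefore
\[
 \Psi'=M .
\]

Let $d$ be the degree of the vertex $n$. For percolation, adding this vertex
creates the component $\cC(n)$ and removes the components of $G_{n-1}$
adjacent to it. Components with at least $r$ vertices contribute at most
$(d+1)e^{-hr}$ to the change, so local convergence gives
\[
 \Psi=h+1-m(1)-\gl\int_0^1\kappa(1,y)(1-m(y))\dd y=g+e^{-g}-\gl\,T1(1).
\]
Differentiating gives \eqref{growp}.

For the Ising model, summing over $\varsigma_n$ gives
\[
 \frac{Z_n}{Z_{n-1}}=(\cosh\beta)^d
 \Bigl[e^h\prod_{i\sim n}(1+\theta\varsigma_i)
 +e^{-h}\prod_{i\sim n}(1-\theta\varsigma_i)\Bigr]_{G_{n-1}},
\]
and the logarithm of this lies between $0$ and $\log2+h+\beta d$. Suppose
that a large ball about $n$ is a tree, and let $S$ be a set of neighbours of
$n$. By Griffiths' inequality, $[\prod_{i\in S}\varsigma_i]_{G_{n-1}}$ lies
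between the product of the free and the product of the plus magnetizations
of the corresponding subtrees. Hence, up to a term independent of $h$,
\[
 \Psi=\E\log\Bigl(e^h\prod_i(1+\theta Y^{(i)})
 +e^{-h}\prod_i(1-\theta Y^{(i)})\Bigr),
\]
where $i$ runs over the children of the root of $\X(1)$.

The partial derivative of this logarithm with respect to the explicit $h$ is
$Y(1)$. That with respect to $Y^{(i)}$ is
$\theta Y^{-i}/(1+\theta Y^{(i)}Y^{-i})$, where $Y^{-i}$ is given by
\eqref{rec} with the term $i$ omitted. By the Mecke formula for Poisson
processes,
\[
 M=m(1)+\gl\int_0^1\kappa(1,y)\,
 \E\frac{Y'(y)\,\widetilde Y}{1+\theta Y(y)\widetilde Y}\dd y,
\]
with $\widetilde Y$ an independent copy of $Y(1)$. The factor multiplying
$Y'(y)\ge0$ lies between $\widetilde Y-\widetilde Y^2$ and $\widetilde Y$.
Since $g'=1+\gl\int\kappa(1,y)m'(y)\dd y$, we obtain \eqref{growi}.
\end{proof}

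The function $\hk$ is even, with
$\glc\hk(z)=1+\sigma^2z^2/2+O(z^4)$. So for $\gl$ near $\glc$ the equation
$\gl\hk(z)=1$ has two roots $\pm\omega$ near $0$, and $\omega^2$ is analytic
in $\gl$, with
\begin{equation}\label{omega}
 \omega^2=\frac{2(\glc-\gl)}{\sigma^2\glc}+O\bigl((\gl-\glc)^2\bigr).
\end{equation}
We take $\omega\ge0$ for $\gl\le\glc$; for $\gl>\glc$ it is imaginary. Define
\begin{gather}
 \Lambda:=\tfrac14-\omega^2,\qquad
 D(z):=\bigl(1-\gl\hk(z)\bigr)\frac{\frac14-z^2}{\omega^2-z^2},\notag\\
 A:=\frac1\Lambda\exp\Bigl(-\frac1{4\pi}\int_{-\infty}^\infty
 \frac{\log D(\ii y)}{\frac14+y^2}\dd y\Bigr).\label{A}
\end{gather}
The point of the next lemma is that $v$ decays exponentially, uniformly on
both sides of $\glc$.

\begin{lemma}\label{LWH}
The function $A(\gl)$ is positive and analytic near $\glc$. There is a
$\delta\in(0,\frac12-\gamma)$ such that for each $\gl$ near $\glc$ there is
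a real function $v$ on $(0,\infty)$ with
$\int_0^\infty|v(s)|e^{\delta s}\dd s\le C$ and $\int_0^\infty v<1$,
satisfying
\begin{equation}\label{WH}
 \eh=A(\gl k+v-\gl Kv)\quad\text{a.e.},\qquad 1-\ip{v,\eh}=\Lambda A .
\end{equation}
\end{lemma}

\begin{proof}
We have $\hk(z)\to0$ as $|z|\to\infty$ in any closed substrip of
$|\Re z|<\frac12-\gamma$, and $\glc\hk(\ii y)<1$ for $y\ne0$. So we may
choose $2\delta<\frac12-\gamma$ such that the only zero of $1-\glc\hk$ in
the strip $|\Re z|\le2\delta$ is the double zero at $0$. For complex $\gl$
near $\glc$, the zeros of $1-\gl\hk$ in this strip are then exactly
$\pm\omega$.

Hence $D$ is analytic in $(\gl,z)$, even in $z$, bounded away from $0$ and
$\infty$, and tends to $1$ at both ends of the strip. For real $\gl$ it is
real, and so positive, on the imaginary axis. It therefore has an even
analytic logarithm, with
\[
 |\log D(z)|\le C\bigl(|\hk(z)|+(1+|z|)^{-2}\bigr).
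\]
This proves the assertions about $A$.

Let $\gl$ be real. The last bound is square integrable on vertical lines,
uniformly in the strip. By the Paley--Wiener theorem, $\log D=\widehat p$
for a real even function $p$ with $\int p^2e^{4\delta|s|}\le C$, and hence
$\int|p|e^{\delta|s|}\le C$. Put
\[
 Q(z):=\exp\int_0^\infty p(s)e^{-zs}\dd s,\qquad \Re z\ge-\delta .
\]
Then $D(z)=Q(z)Q(-z)$ for $|\Re z|\le\delta$. Expanding the exponentials in
convolution powers, we get $1/Q=1-\widehat v$ and $Q=1+\widehat q$, where
$v$ and $q$ are supported on $(0,\infty)$ and bounded in
$L^1(e^{\delta s}\dd s)$. In particular $1-\int v=1/Q(0)>0$.

The transform of $e^{-|s|/2}$ is $1/(\frac14-z^2)$. So Parseval's formula and
\eqref{A} give $1/Q(\frac12)=\Lambda A$, which is the second identity in
\eqref{WH}. For the first, we have
\[
 \bigl(1-\gl\hk(z)\bigr)\bigl(1-\widehat v(z)\bigr)
 =Q(-z)\Bigl(1-\frac\Lambda{\frac14-z^2}\Bigr).
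\]
Here $Q(-z)$ is the transform of a measure on $(-\infty,0]$. Inverting the
transforms and restricting to $s>0$, we find that
$-\gl k-v+\gl Kv=-\Lambda Q(\frac12)\eh=-\eh/A$.
\end{proof}

To use \eqref{WH}, we need the non-linear term $N$ to be small where $v$
lives. From now on, \emph{near the critical point} means for $|\gl-\glc|$
and $h>0$ sufficiently small.

\begin{lemma}\label{LHarnack}
Fix $0<\eta\le\delta/3$. Near the critical point, $cM\le g\le CM$ and
\begin{equation}\label{Nbound}
 N(s)\le H(s)\min\bigl(1,\phi(e^{-s})\bigr)\le Cg^{1+\eta}e^{2\eta s},
 \qquad s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The main step is to show that
\begin{equation}\label{Harnack}
 \ip{e_\eta,F}\le CM .
\end{equation}
Since $\hk(\eta)>\hk(0)$, we may fix $\eps>0$ such that
$\gl_1:=(1-2\eps)\glc$ satisfies $\gl_1\hk(\eta)=1+c_1$ with $c_1>0$. Assume
that $\gl\ge(1-\eps)\glc$.

By monotonicity $m(x)\le\min(1,M/x)$, so $F\le\sqrt M$ and
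$H\le h+C\sqrt M$. Thus $\phi(e^{-1})<\eps$ near the critical point. On the
other hand, $\phi(x)\ge c(1-e^{-h})\log(1/x)$ by \eqref{bounds}. So there is
an $\ell>1$ with $\phi(e^{-\ell})=\eps$. By Lemma \ref{Lbasic},
\begin{equation}\label{super}
 F\ge(1-\eps)H\ge\gl_1KF\qquad\text{on }[0,\ell].
\end{equation}

Let $\psi(s):=(e^{-\eta s}-e^{-\eta\ell})_+$ for real $s$. Convolving on the
whole line, we have
$\gl_1k*\psi\ge(1+c_1)e^{-\eta s}-e^{-\eta\ell}$. For $s\ge0$, the negative
half-line contributes at most $Ce^{-\delta s}$ to this convolution. Hence
\[
 \gl_1K\psi\ge\psi+c_1e_\eta1_{[0,\ell]}-Ce_\delta\qquad\text{on }[0,\infty),
\]
the inequality being trivial for $s>\ell$. By \eqref{super},
$\ip{\psi,F}\ge\ip{\gl_1K\psi,F}$, and so
\[
 \int_0^\ell e_\eta F\le C\ip{e_\delta,F}.
\]

For $s\in[\ell-1,\ell]$, the range $t\le1/e$ in \eqref{phiscale} shows that
$\phi(e^{-s})\ge c\,m(e^{-\ell})\ge c$. So $F\ge c\eh$ on this interval.
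Since $F\le\eh$ everywhere,
$\int_\ell^\infty e_\eta F\le C\int_{\ell-1}^\ell e_\eta F$. Consequently,
for every $L>0$,
\[
 \ip{e_\eta,F}\le C\ip{e_\delta,F}
 \le Ce^{L/2}M+Ce^{-(\delta-\eta)L}\ip{e_\eta,F}.
\]
Taking $L$ to be a large constant proves \eqref{Harnack}.

Now $k(s-r)\le Ce^{\eta s}e^{-\eta r}$, and $h\le CM$ because
$m\ge1-e^{-h}$. So \eqref{Harnack} gives $H(s)\le CMe^{\eta s}$. In
particular $g\le CM$, while $g\ge cM$ by \eqref{bounds}. The first
inequality in \eqref{Nbound} follows from Lemma \ref{Lbasic}(i). For the
second, use $\min(1,\phi)\le\phi^\eta$ and
$\phi(e^{-s})=e^{s/2}H(s)\le Cge^{s}$.
\end{proof}

\section{Main results}\label{Smain}

We can now derive the equation of state. Its leading terms depend on the
kernel only through $A$ and $\Lambda$, and they are the same in the two
models.

\begin{theorem}\label{Tstate}
Let $\kappa$ be a growth kernel, consider either percolation or the Ising
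model, and put $u:=g/A$. There is an $\alpha\in(0,1)$ such that, near the
critical point,
\begin{align}
 M&=A^2(u-\Lambda h)+O(u^{1+\alpha}),\label{state1}\\
 u'&=1-\Lambda h/u+O(u^\alpha),\label{state2}\\
 M'&=A^2(1-\Lambda-\Lambda h/u)+O(u^\alpha).\label{state3}
\end{align}
\end{theorem}

\begin{proof}
Fix $0<\eta\le\delta/3$. In the Ising case, $\theta$ is close to
$\glc/\gl_0<1$, and we take $\eta$ so small that $\theta\gl\hk(3\eta)$ stays
below a constant less than $1$.

Pair the first identity in \eqref{WH} with $F$. By \eqref{FN} and the second
identity in \eqref{WH},
\begin{equation}\label{linear}
 M=A\bigl(g-h+\ip{v,h\eh-N}\bigr)=Ag-\Lambda A^2h-A\ip{v,N}.
\end{equation}
By \eqref{Nbound}, $\ip{v,N}=O(g^{1+\eta})$. This gives \eqref{state1} with
$\eta$ in place of $\alpha$.

Next we claim that
\begin{equation}\label{ggp}
 M=gg'\bigl(1+O(g^\eta)\bigr).
\end{equation}
For percolation this follows from \eqref{growp}. For the Ising model,
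$m(1)=g+O(g^2)$, so by \eqref{growi} it suffices to show that
$m_2(1)=O(g^{1+\eta})$, where $m_2(x):=\E Y(x)^2$. The upper bound in
\eqref{sandwich} has mean $\phi$ and variance $\theta\gl Tm_2$. As
$m_2\le1$, it follows that
\[
 m_2\le\min(\phi^2,1)+\theta\gl Tm_2 .
\]
By \eqref{Nbound}, the function $F_2(s):=e^{-s/2}m_2(e^{-s})$ thus satisfies
$F_2\le Cg^{1+\eta}e^{2\eta s}+\theta\gl KF_2$. Pairing with $e_{3\eta}$ and
using $Ke_{3\eta}\le\hk(3\eta)e_{3\eta}$, we get
$\ip{e_{3\eta},F_2}\le Cg^{1+\eta}$. Hence
$m_2(1)\le g^2+\theta\gl\ip{k,F_2}\le Cg^{1+\eta}$, proving \eqref{ggp}.

Since $h\le g$, the ratio $h/u$ is bounded. So \eqref{linear} and
\eqref{ggp} give \eqref{state2} with $\eta$ in place of $\alpha$. In
particular, $u'$ is bounded.

It remains to differentiate \eqref{state1}, and for this we use concavity.
Write $u=u(h)$, and let $h_1:=h+u^{1+\eta/2}$; this is still near the
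critical point if $u$ is small enough. On $[h,h_1]$, the function $u$ changes
by a factor $1+O(u^{\eta/2})$, and $h/u$ changes by $O(u^{\eta/2})$. Hence
$g'(h)-g'(h_1)=O(u^{\eta/2})$. Each $m'(y)$ is non-increasing in $h$, and
$\kappa(1,y)\ge c$, so
\[
 0\le M'(h)-M'(h_1)\le C\bigl(g'(h)-g'(h_1)\bigr)=O(u^{\eta/2}).
\]
Therefore, by \eqref{linear},
\[
 M'(h)=\frac{M(h_1)-M(h)}{h_1-h}+O(u^{\eta/2})
 =A^2\bigl(u'(h)-\Lambda\bigr)+O(u^{\eta/2}).
\]
All three estimates now hold with $\alpha:=\eta/2$.
\end{proof}

\begin{theorem}\label{Tjump}
Let $\kappa$ be a growth kernel, and consider either percolation or the
Ising model. Then $\hchi(\glc)$ equals
\begin{equation}\label{chic}
 \chic:=\exp\Bigl(-\frac1{2\pi}\int_{-\infty}^\infty
 \frac{\log\bigl(1-\glc\hk(\ii y)\bigr)}{\frac14+y^2}\dd y\Bigr)<\infty,
\end{equation}
and
\[
 \lim_{\gl\nearrow\glc}\hchi(\gl)=\chic,\qquad
 \lim_{\gl\searrow\glc}\hchi(\gl)=3\chic .
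\]
More precisely, $A(\glc)^2=4\chic$, and for $\gl$ near $\glc$,
\begin{equation}\label{both}
 \hchi(\gl)=
 \begin{cases}
  A^2\bigl(\frac12-\omega\bigr)^2, &\gl\le\glc,\\[2pt]
  A^2\bigl(\frac34+\omega^2\bigr)+O\bigl(\rho(\gl)^\alpha\bigr), &\gl>\glc .
 \end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $\gl>\glc$. Then $u(0+)$ is positive and of order $\rho(\gl)$, by Lemmas
\ref{Lbasic} and \ref{LHarnack}. So $h/u\to0$ as $h\to0$, and \eqref{state3}
gives the second line of \eqref{both}.

Let $\gl\le\glc$. Then $u(0+)=0$, and $u$ is concave with bounded
derivative. So $u/h$ and $u'$ have a common limit $r\in[1/A,\infty)$ as
$h\to0$. By \eqref{state2}, $r^2-r+\Lambda=0$, so $r=\frac12\pm\omega$. By
\eqref{state3}, $\hchi(\gl)=A^2(r-\Lambda)=A^2r^2$. In particular,
$\hchi(\glc)=A(\glc)^2/4$.

In this range $\hchi(\gl)=\lim_{h\to0}M(h)/h$ is non-decreasing in $\gl$.
As $A$ is analytic and $\omega$ has order $\sqrt{\glc-\gl}$, the plus sign
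would give $\hchi(\gl)>\hchi(\glc)$ for $\gl$ just below $\glc$. This proves
\eqref{both}. The two limits follow, since $\rho(\gl)\to0$ by
Lemma \ref{Lbasic}(iv).

Finally, \eqref{A} shows that $A(\glc)^2/4$ is given by \eqref{chic},
because
\[
 \frac1{4\pi}\int_{-\infty}^\infty
 \log\Bigl(\frac{\frac14+y^2}{y^2}\Bigr)\frac{\dd y}{\frac14+y^2}=\log2 .
 \qedhere
\]
\end{proof}

\begin{remark}
The subcritical susceptibility has a square root branch point at $\glc$,
with branches $\chi_\pm=A^2(\frac12\pm\omega)^2$. By \eqref{both} and
Theorem \ref{Tgiant} below, the supercritical value is
\[
 \chi_++\chi_-+\sqrt{\chi_+\chi_-},
\]
up to an error smaller than every power of $\gl-\glc$. Thus the subcritical
function determines the supercritical one to all orders.
\end{remark}

We next return to the finite graphs. The operator $T$ is not compact and
$\kappa$ is unbounded, so the general supercritical results of \cite{JR} do
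not apply.

\begin{theorem}\label{Tgraph}
Let $\kappa$ be a growth kernel. In \textup{(i)} and \textup{(ii)},
$\hchi(\gl)$ refers to percolation.
\begin{enumerate}
\item[(i)] If $\gl>\glc$, then $\hchi(G_n)\pto\hchi(\gl)<\infty$.
\item[(ii)] If $\gl\le\glc$ and $\kappa$ is non-increasing in each variable,
then $\chi(G_n)\pto\hchi(\gl)$ and $\hchi(G_n)\pto\hchi(\gl)$.
\item[(iii)] For the Ising model on $G_n(\gl_0\kappa)$,
\[
 \hchi(\gl)=\lim_{h\searrow0}\lim_{n\to\infty}\frac1n
 \E\sum_{i,j}\bigl([\varsigma_i\varsigma_j]-[\varsigma_i][\varsigma_j]\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 9.1]{BJR}, for fixed $L$ the components with at most $L$
vertices contribute $\E(|\X|;|\X|\le L)+o_{\mathrm p}(1)$ to each of
$\chi(G_n)$ and $\hchi(G_n)$.

(i): Fix $\eps>0$ with $(1-\eps)\gl>\glc$. Let $S$ contain each vertex with
probability $\eps$, independently of everything else, and let $\cC^*$ be the
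largest component of $G_n-S$. By \cite[Theorems 3.1 and 3.6]{BJR}, there is
an $a>0$ such that the event
\[
 \mathcal E_n:=\{|\cC^*|\ge an,\ \cC^*\subseteq\cC_1(G_n)\}
\]
has probability $1-o(1)$.

Fix a vertex $v$. Given $G_n$ with $|\cC(v)|\ge r$, the probability that
$|\cC(v)\cap S|<\eps r/2$ is at most $e^{-\eps r/8}$.

Now condition instead on $S$ and on all edges except those between $S$ and
$\cC^*$. If $v\notin\cC^*$, this determines the component $\cC'$ of $v$ in
$G_n-\cC^*$. For $\cC(v)$ to avoid $\cC^*$, it must equal $\cC'$, and there
must be no edge from $\cC'\cap S$ to $\cC^*$. Every edge has probability at
least $c/n$, so when $|\cC^*|\ge an$ this has conditional probability at
most $e^{-ca|\cC'\cap S|}$. Altogether,
\[
 \P\bigl(\mathcal E_n,\ v\notin\cC_1,\ |\cC(v)|\ge r\bigr)\le2e^{-cr},
\]
uniformly in $v$ and large $n$.

So on $\mathcal E_n$ the components with more than $L$ vertices contribute
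at most $Ce^{-cL}$ to $\hchi(G_n)$ in expectation. Taking $L=0$ shows that
$\hchi(\gl)<\infty$, and letting $L\to\infty$ gives the convergence.

(ii): We count paths, as in \cite[Section 6.3]{JR}. By monotonicity, the
expected number of directed paths of length $j$ is at most
$n\gl^j\int_0^1T^j1$. Hence
$\E\hchi(G_n)\le\E\chi(G_n)\le\E|\X|=\hchi(\gl)$, which is finite by
Theorem \ref{Tjump}. The small components give the matching lower bound in
probability, and the result follows.

(iii): The expression under the limits is $\Phi_n''(h)/n$. The functions
$\Phi_n'/n$ are concave and converge to the differentiable function $M$, so
their derivatives converge to $M'$.
\end{proof}

\section{Behaviour near the threshold}\label{Snear}

In this section $\kappa$ is a growth kernel, and the results hold for both
models unless we say otherwise. Let $W$ be the Lambert function, so that
$W(z)e^{W(z)}=z$ for $z\ge0$.

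\begin{theorem}\label{Tscale}
For each fixed $z>0$, as $\gl\searrow\glc$,
\[
 M'\bigl(z\rho(\gl)\bigr)\to\chic+\frac{2\chic}{1+W(2\chic z)} .
\]
\end{theorem}

For percolation the left-hand side is
$\E(|\X|e^{-z\rho|\X|};|\X|<\infty)$. The limit decreases from $3\chic$ to
$\chic$ as $z$ goes from $0$ to $\infty$. So the whole jump comes from finite
clusters of size of order $1/\rho$.

\begin{proof}
By \eqref{state1}, $u_0:=u(0+)\sim\rho/(4\chic)$. By \eqref{state2}, the
function $U(\xi):=u(u_0\xi)/u_0\ge1$ satisfies $U(0)=1$ and
\[
 \frac{\dd U}{\dd\xi}=1-\frac\xi{4U}+o(1),
\]
uniformly for bounded $\xi$. Without the error term, the solution is given
by $\xi=2we^w$, $U=(1+w)e^w$, where $w=W(\xi/2)$. By Gronwall's inequality,
$U$ converges to this solution. The value $h=z\rho$ corresponds to
$\xi\to4\chic z$, and \eqref{state3} gives
$M'\to\chic(3-\xi/U)=\chic(1+2/(1+w))$.
\end{proof}

For the remaining results we follow \eqref{state2} from a fixed field down
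to $0$. This is a rigorous form of the matching used for solvable models in
\cite{DMS,BCD}. We first need to know that the critical solution has a
logarithmic correction.

\begin{lemma}\label{Llog}
If $\gl=\glc$, then $\chic h-M(h)\ge ch/\log(1/h)$ for small $h$.
\end{lemma}

\begin{proof}
Let $w(s):=1-\int_0^sv$ for $s\ge0$; this has a positive limit at infinity.
The function $w-\glc Kw$ tends to $0$ at infinity, and by \eqref{WH} its
derivative is $-v-\glc k+\glc Kv=-\eh/A$. Thus $w-\glc Kw=2\eh/A$. Also,
$\ip{w,\eh}=2(1-\ip{v,\eh})=A/2$. Pairing with $F$ and using \eqref{FN}, we
get
\[
 \chic h-M=\tfrac12A\ip{w,N}\ge c\int_0^\infty N-O(h^{1+\eta}).
\]
In the last step we used \eqref{Nbound} on a bounded interval, and $g=O(h)$.

Next let $f(s):=s$. Since $\glc k$ is an even probability density,
$\glc Kf\ge f$ on $[0,\infty)$. So \eqref{FN} gives $\ip{f,h\eh-N}\le0$,
that is, $\ip{f,N}\ge4h$. Moreover $N\le H\le Ce_\delta$, because $F\le\eh$.
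With $L:=(2/\delta)\log(1/h)$, it follows that $4h\le L\int N+O(Lh^2)$. Hence
$\int N\ge ch/\log(1/h)$.
\end{proof}

Fix a small $h_0>0$, and let $\gl\ge\glc$ be close to $\glc$. We introduce
the variable
\[
 t:=-\int_h^{h_0}\frac{\dd r}{u(r)}\in(-\tau,0],
\]
where $\tau<\infty$ for $\gl>\glc$ and $\tau=\infty$ for $\gl=\glc$. With
dots for derivatives in $t$, \eqref{state2} becomes
\[
 \dot h=u,\qquad \dot u=u-\Lambda h+O(u^{1+\alpha}).
\]
When $\Lambda=\frac14$, the matrix of the linear part is $\frac12I$ plus a
nilpotent matrix. Choose a Euclidean norm in which the latter has norm at
most $\alpha/16$. If $h_0$ and $\gl-\glc$ are small enough, the logarithmic
derivative of $\|(h,u)\|$ is then within $\alpha/8$ of $\frac12$. Since
$h\le Cu$, this gives
\begin{equation}\label{decay}
 ce^{(1/2+\alpha/8)t}\le u\le Ce^{(1/2-\alpha/8)t}.
\end{equation}

Put $y:=e^{-t/2}h$ and $\nu:=|\omega|$, so that $\nu^2=\Lambda-\frac14$. Then
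$\dot y=e^{-t/2}(u-h/2)$ and $\ddot y+\nu^2y=R(t)$, where
$R(t)=O(e^{\alpha t/4})$ by \eqref{decay}. Hence, for some numbers
$a=a(\gl)$ and $b=b(\gl)$,
\begin{equation}\label{y}
 y(t)=a\cos\nu t-b\,\frac{\sin\nu t}\nu
 +\int_{-\tau}^t\frac{\sin\nu(t-r)}\nu R(r)\dd r,
\end{equation}
with the obvious interpretation when $\nu=0$. The integral and its
derivative are $O(e^{\alpha t/4})$.

\begin{lemma}\label{Lab}
We have $b(\glc)>0$. As $\gl\searrow\glc$, we have $\tau\to\infty$,
$a(\gl)\to a(\glc)$ and $b(\gl)\to b(\glc)$.
\end{lemma}

\begin{proof}
As $\gl\searrow\glc$, the concave $C^1$ functions $u$ converge pointwise to
the critical one. So they converge locally uniformly in $h>0$, together with
their derivatives. Hence $\tau\to\infty$, and $y(0)$, $\dot y(0)$ and each
$R(t)$ converge. Evaluating \eqref{y} and its derivative at $t=0$, and using
dominated convergence, we see that $a$ and $b$ converge.

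Now let $\gl=\glc$. Then $y=a-bt+o(1)$ as $t\to-\infty$, and $y>0$, so
$b\ge0$. Suppose that $b=0$. Then
$u-h/2=e^{t/2}\dot y=O(e^{(1/2+\alpha/4)t})$. By \eqref{decay} and $u=O(h)$,
this is $O(h^{1+c})$. So \eqref{state1} gives $M=\chic h+O(h^{1+c})$,
contradicting Lemma \ref{Llog}.
\end{proof}

\begin{theorem}\label{Tgiant}
There is a constant $C_*>0$, depending on the kernel and the model, such
that
\[
 \rho\bigl((1+\eps)\glc\bigr)\sim
 C_*\exp\Bigl(-\frac{\pi\sigma}{2\sqrt{2\eps}}\Bigr)
 \qquad\text{as }\eps\searrow0 .
\]
\end{theorem}

\begin{proof}
Since $y(-\tau)=0$, \eqref{y} gives $\nu\tau=j\pi-\arctan(a\nu/b)$ for some
integer $j$. As $\tau\to\infty$, we have $j\ge1$. If $j\ge2$, then
$t=-3\pi/(2\nu)$ lies in $(-\tau,0)$, and $y(t)=-b/\nu+O(1)<0$, which is
impossible. So $j=1$ and
\[
 \tau=\pi/\nu-a/b+o(1).
\]
Further, $\dot y(-\tau)=a\nu\sin\nu\tau-b\cos\nu\tau=b+o(1)$. Therefore
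\[
 \rho\sim4\chic\,u(0+)=4\chic\,e^{-\tau/2}\dot y(-\tau)
 \sim4\chic\,b\,e^{a/(2b)}e^{-\pi/(2\nu)} .
\]
By \eqref{omega}, $1/\nu=\sigma/\sqrt{2\eps}+O(\sqrt\eps)$, and the result
follows from Lemma \ref{Lab}.
\end{proof}

\begin{theorem}\label{Ttail}
Let $\gl=\glc$. Then $\chic-M'(h)\sim2\chic/\log(1/h)$ as $h\to0$. For
percolation,
\[
 \P(|\X|>r)\sim\frac{2\chic}{r\log^2r}\qquad\text{as }r\to\infty .
\]
\end{theorem}

\begin{proof}
By \eqref{y} and Lemma \ref{Lab}, $|t|\sim2\log(1/h)$ and
\[
 \frac hu=\frac y{\dot y+y/2}=2+\frac4{|t|+a/b-2}+O(h^c).
\]
So \eqref{state3} gives
\[
 M'(h)=\chic-\frac{4\chic}{|t|+a/b-2}+O(h^c),
\]
which proves the first claim. For fixed $z>1$ we have
$t(zh)-t(h)=\int_h^{zh}\dd r/u(r)\to2\log z$. Hence
\[
 M'(h)-M'(zh)\sim\frac{2\chic\log z}{\log^2(1/h)} .
\]

For percolation, $-M''(h)=\E(|\X|^2e^{-h|\X|})$ is decreasing. So the last
difference lies between $-(z-1)hM''(zh)$ and $-(z-1)hM''(h)$. Letting
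$z\searrow1$, we get $-M''(h)\sim2\chic/(h\log^2(1/h))$. Karamata's Tauberian
theorem \cite[Theorem 1.7.1]{BGT} now yields
\[
 V(r):=\E(|\X|^2;|\X|\le r)\sim2\chic\,r/\log^2r .
\]
Finally, $\P(|\X|>r)=\int_r^\infty x^{-2}\dd V(x)\sim V(r)/r^2$, by
integration by parts.
\end{proof}

\begin{remark}
For the preferential attachment kernels, the order $1/(r\log^2r)$ is proved
in \cite{JMM}, and for a class of killed branching random walks an asymptotic
formula is proved in \cite{AHZ}. The new point here is that the constant is
the size of the jump. For percolation, Theorem \ref{Tgiant} is an analogue of
the result of \cite{BBS} on branching Brownian motion. It is the $n=\infty$
form of a conjecture in \cite{JMM}; that conjecture also allows $\gl$ to
depend on $n$, which we do not.
\end{remark}

\section{Examples}\label{Sex}

The first three kernels below are non-increasing growth kernels, so all our
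results apply to them.

\subsection{Dubins' model}
Let $\kappa(x,y)=1/(x\vee y)$. Then $k(s)=e^{-|s|/2}$, $\glc=\frac14$,
$\Lambda=\gl$, $D=1$ and $A=1/\gl$. Thus the susceptibility jumps from $4$
to $12$.

Here $g=h+\gl M$, so for percolation \eqref{growp} is a closed equation:
\[
 M=\bigl(1-e^{-h-\gl M}\bigr)(1+\gl M').
\]
Expanding in powers of $e^{-h}$ gives a recursion for the probabilities
$\P(|\X|=j)$. Letting $h\to0$ gives, with $\rho=\rho(\gl)$,
\[
 \hchi(\gl)=\frac1\gl\Bigl(\frac\rho{1-e^{-\gl\rho}}-1\Bigr)
 \qquad\text{for every }\gl>\tfrac14 .
\]
This settles the questions left open in \cite[Section 6.4]{JR}.

\subsection{Preferential attachment kernels}
Let $\kappa(x,y)=(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$ with
$0\le\gamma<\frac12$, and put $a:=\frac12-\gamma$. Then $k(s)=e^{-a|s|}$,
$\glc=a/2$ and $\omega^2=a^2-2a\gl$. Moreover,
$D(z)=(\frac14-z^2)/(a^2-z^2)$, so $Q(z)=(z+\frac12)/(z+a)$ and
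$A=(1-\gamma)/\Lambda$. Hence the susceptibility jumps from
$4(1-\gamma)^2$ to $12(1-\gamma)^2$.

The critical value is printed as $4(1-\gamma^2)$ in the preprint
\cite{JMM}. As a check on our value, the positive function
$f(x)=1-4a^2+(2a+4a^2)x^{-1/2}$ solves $f=1+\glc Tf$, and its integral is
$4(1-\gamma)^2$.

\subsection{The Hilbert kernel}
Let $\kappa(x,y)=1/(x+y)$. Then $\hk(z)=\pi/\cos\pi z$, so $\glc=1/\pi$ and
$\sigma=\pi$. At $\glc$, the reflection formula for the Gamma function gives
the factorization $D(z)=Q(z)Q(-z)$ with
\[
 Q(z)=\sqrt{\pi/2}\;2^{-z}\,\Gamma(\tfrac32+z)/\Gamma(1+\tfrac z2)^2 .
\]
This function has no zeros or poles in the right half-plane and tends to $1$
there, so by Liouville's theorem it is the factor in Lemma \ref{LWH}. Hence
the susceptibility jumps from
\[
 \chic=\frac4{Q(\frac12)^2}=\frac{\Gamma(\frac14)^4}{16\pi}\approx3.44
\]
to three times this value.

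\subsection{The CHKNS model}
The kernel $1/(x\vee y)-1$ is not homogeneous, and its susceptibility jumps
from $2$ to $4$ \cite{CHKNS,JR}. So homogeneity cannot be dropped from
Theorem \ref{Tjump}.

The Lambert function still appears. For percolation, the generating function
equation in \cite[Section 6.3]{JR} reads $\gl MM'=M-1+e^{-h}$. So, for
$\gl>\frac14$, the function $U(z):=M(\rho z)/\rho$ satisfies
\[
 \gl U\frac{\dd U}{\dd z}=U-\frac{1-e^{-\rho z}}\rho,\qquad U(0)=1 .
\]
This equation is analytic in $(z,U,\gl,\rho)$ near $(0,1,\frac14,0)$. As
$\gl\searrow\frac14$, the Taylor coefficients of $\dd U/\dd z$ therefore
converge to those of $2+2/(1+W(2z))$. Since
$1/(1+W(z))=\sum_{j\ge0}(-j)^jz^j/j!$, we obtain
\[
 \E(|\X|^j;|\X|<\infty)\sim2^j(j-1)^{j-1}\rho^{1-j},\qquad j\ge2 .
\]
This identifies the constants left undetermined in \cite[Section 6.3]{JR}.

\begin{thebibliography}{99}

\bibitem{AHZ} E.~A\"id\'ekon, Y.~Hu and O.~Zindy,
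The precise tail behavior of the total progeny of a killed branching random
walk. \emph{Ann. Probab.} \textbf{41} (2013), 3786--3878.

\bibitem{BBHR} S.~Banerjee, S.~Bhamidi, R.~van der Hofstad and R.~Ray,
Non-equilibrium coagulation processes and subcritical percolation on
evolving networks. Preprint (2025). arXiv:2512.15561.

\bibitem{BCD} M.~Bauer, S.~Coulomb and S.N.~Dorogovtsev,
Phase transition with the Berezinskii--Kosterlitz--Thouless singularity in
the Ising model on a growing network.
\emph{Phys. Rev. Lett.} \textbf{94} (2005), 200602.

\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg,
Survival of near-critical branching Brownian motion.
\emph{J. Stat. Phys.} \textbf{143} (2011), 833--854.

\bibitem{BGT} N.H.~Bingham, C.M.~Goldie and J.L.~Teugels,
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BJR05} B.~Bollob\'as, S.~Janson and O.~Riordan,
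The phase transition in the uniformly grown random graph has infinite order.
\emph{Random Struct. Alg.} \textbf{26} (2005), 1--36.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan,
The phase transition in inhomogeneous random graphs.
\emph{Random Struct. Alg.} \textbf{31} (2007), 3--122.

\bibitem{CHKNS} D.S.~Callaway, J.E.~Hopcroft, J.M.~Kleinberg, M.E.J.~Newman
and S.H.~Strogatz, Are randomly grown graphs really random?
\emph{Phys. Rev. E} \textbf{64} (2001), 041902.

\bibitem{CCG} O.~Costin, R.D.~Costin and C.P.~Gr\"unfeld,
Infinite-order phase transition in a classical spin system.
\emph{J. Stat. Phys.} \textbf{59} (1990), 1531.

\bibitem{DM} A.~Dembo and A.~Montanari,
Ising models on locally tree-like graphs.
\emph{Ann. Appl. Probab.} \textbf{20} (2010), 565--592.

\bibitem{DGH} S.~Dommers, C.~Giardin\`a and R.~van der Hofstad,
Ising models on power-law random graphs.
\emph{J. Stat. Phys.} \textbf{141} (2010), 638--660.

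\bibitem{DMS} S.N.~Dorogovtsev, J.F.F.~Mendes and A.N.~Samukhin,
Anomalous percolation properties of growing networks.
\emph{Phys. Rev. E} \textbf{64} (2001), 066110.

\bibitem{DK} R.~Durrett and H.~Kesten,
The critical parameter for connectedness of some random graphs.
\emph{A Tribute to Paul Erd\H os}, Cambridge University Press, 1990,
161--176.

\bibitem{EMO} M.~Eckhoff, P.~M\"orters and M.~Ortgiese,
Near critical preferential attachment networks have small giant components.
\emph{J. Stat. Phys.} \textbf{173} (2018), 663--703.

\bibitem{FV} S.~Friedli and Y.~Velenik,
\emph{Statistical Mechanics of Lattice Systems}.
Cambridge University Press, 2017.

\bibitem{GHS} R.B.~Griffiths, C.A.~Hurst and S.~Sherman,
Concavity of magnetization of an Ising ferromagnet in a positive external
field. \emph{J. Math. Phys.} \textbf{11} (1970), 790--795.

\bibitem{JR} S.~Janson and O.~Riordan,
Susceptibility in inhomogeneous random graphs.
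\emph{Electron. J. Combin.} \textbf{19} (2012), P31.
Section numbers refer to arXiv:0905.0437.

\bibitem{JMM} J.~Jorritsma, P.~Maillard and P.~M\"orters,
The critical percolation window in growing random graphs.
Preprint (2025). arXiv:2512.18937.

\bibitem{KD} P.L.~Krapivsky and B.~Derrida,
Universal properties of growing networks.
\emph{Physica A} \textbf{340} (2004), 714--724.

\bibitem{Rsmall} O.~Riordan,
The small giant component in scale-free random graphs.
\emph{Combin. Probab. Comput.} \textbf{14} (2005), 897--938.

\end{thebibliography}
\end{document}
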